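\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}

\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\ra}{\rightarrow}
\newcommand{\et}{\mathrm{\acute{e}t}}
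\newcommand{\eff}{\mathrm{eff}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\RigDM}{\mathbf{RigDM}}
\newcommand{\PerfDA}{\mathbf{PerfDA}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{A short proof of the motivic theorem of Fontaine and Wintenberger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vezzani's theorem that rational motives of rigid analytic varieties over a perfectoid field and over its tilt form equivalent categories, both effectively and stably. It rests on one remark: an affinoid which is \'etale over a torus carries an action of a small ball in that torus, and dividing by this ball does not change its motive. We do not use cancellation, duality, alterations or the six operations. The same remark gives the comparison between motives with and without transfers.
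\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fontaine and Wintenberger \cite{fw} found that certain infinitely ramified $p$-adic fields share their Galois theory with fields of characteristic $p$. In Scholze's formulation \cite{scholze}, every perfectoid field $K$ has a tilt $K^\flat$ of characteristic $p$, and perfectoid spaces over the two fields correspond to each other, together with their \'etale sites. A rigid analytic variety has no tilt. Vezzani \cite{vezz-fw} proved that its motive, in the sense of Ayoub \cite{ayoub-rig}, does have one. Our purpose is to give a direct proof of his result:

\begin{thm*}[\ref{main}]
For every perfectoid field $K$ and every $\Q$-algebra $\Lambda$, the monoidal triangulated categories $\RigDM^{\eff}_{\et}(K^\flat,\Lambda)$ and $\RigDM^{\eff}_{\et}(K,\Lambda)$ are equivalent.
\end{thm*}

As in \cite{vezz-fw}, the two sides are compared through the category $\PerfDA^{\eff}_{\et}$ of motives of smooth perfectoid spaces, which is visibly invariant under tilting. A rigid variety $X$ defines a presheaf $X^\diamond=\Hom(-,X)$ on these spaces. The heart of the matter is the following statement on motives without transfers.

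\begin{thm*}[\ref{mainperf}]
For every perfectoid field $K$, of either characteristic, and every $\Q$-algebra $\Lambda$, the functor $X\mapsto X^\diamond$ induces a monoidal equivalence
\[
(-)^\diamond\colon\RigDA^{\eff}_{\et}(K,\Lambda)\xrightarrow{\sim}\PerfDA^{\eff}_{\et}(K,\Lambda).
\]
\end{thm*}

Here is the idea. Let $X$ be an affinoid which is \'etale over the torus $\T^n$. Extracting $p^h$-th roots of the coordinates gives a tower $(X_h)$ with a perfectoid limit $\widehat X$. By Newton's method, the translations of $\T^n$ which are close to the identity lift to $X$. After replacing $X$ with some $X_h$, this holds for all translations in the ball $G=(1+\pi\mcO^+)^n$, where $|p|<|\pi|<1$. The perfectoid ball $\widehat G=(1+\pi^\flat\mcO^{\flat+})^n$ then acts on $\widehat X$, and the congruence $\mcO^{\flat+}/\pi^\flat\cong\mcO^+/\pi$ gives an isomorphism of presheaves of sets
\[
\widehat X/\widehat G\cong X^\diamond/G^\diamond .
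\]
Both groups are contractible and act freely, so $\widehat X$ and $X^\diamond$ have the same motive. In the same way, all the $X_h$ have the same motive. It remains to check that the sections of $M^\diamond$ over $\widehat X$ are $\varinjlim_hM(X_h)$, for any motive $M$. This holds because the graph of a map from $\widehat X$ to a smooth affinoid $Y$ has arbitrarily small neighborhoods of the form $X_h\times\B^m$ in the spaces $X_h\times Y$.

The quotient $X/G$ also shows that adding transfers is an equivalence (Theorem \ref{transfers}). We thus obtain the following chain.
\[
\xymatrix{
\RigDM^{\eff}_{\et}(K,\Lambda)&\RigDA^{\eff}_{\et}(K,\Lambda)\ar[l]_-{\LL a_{\tr}}^-{\sim}\ar[r]^-{(-)^\diamond}_-{\sim}&\PerfDA^{\eff}_{\et}(K,\Lambda)\ar@{<->}[d]^{\text{tilting}}_{\sim}\\
\RigDM^{\eff}_{\et}(K^\flat,\Lambda)&\RigDA^{\eff}_{\et}(K^\flat,\Lambda)\ar[l]_-{\LL a_{\tr}}^-{\sim}\ar[r]^-{(-)^\diamond}_-{\sim}&\PerfDA^{\eff}_{\et}(K^\flat,\Lambda)
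}
\]
Each of these functors is monoidal by construction, so the stable statement follows formally:

\begin{thm*}[\ref{mainstable}]
The equivalence above extends to an equivalence of monoidal triangulated categories between $\RigDM_{\et}(K^\flat,\Lambda)$ and $\RigDM_{\et}(K,\Lambda)$.
\end{thm*}

\vspace{0.3cm}

Let us compare this with the other approaches that we know. The proof of \cite{vezz-fw} passes through motives of an auxiliary class of semi-perfectoid spaces, and through the simultaneous approximation of maps along the faces of a cube. It obtains full faithfulness from the Cancellation Theorem, from duality, and from Ayoub's theorem that smooth projective varieties generate rigid motives, which depends on alterations. It also imports the comparison theorem of \cite{vezz-DADM}. The isomorphism between the motives of $\widehat X$ and $X^\diamond$ appears there as a consequence of the main theorem \cite[Corollary 7.15]{vezz-fw}. We prove it first, and this makes all of those tools unnecessary.

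Le Bras and Vezzani \cite[Section 5]{lbv} prove a tilting equivalence for stable motives over general bases; see also \cite[Section 4]{binda-vezz}. They use the description of rigid motives as modules in algebraic motives \cite[Theorem 3.7.21]{agv}, which relies on the six operations. Bambozzi and Vezzani \cite{bamb-vezz} extend the stable equivalence to $\Z[1/p]$-coefficients, taking the rational case as an input. Scholze \cite[Proposition 6.8]{berk-mot} proves that his Berkovich motives are invariant under tilting. These are defined as finitary arc-sheaves on Banach rings, so a further comparison theorem is needed to reach the categories considered here.

Several of our ideas come from earlier work. The functor $(-)^\diamond$, the towers $(X_h)$ and the use of their high levels as generators are taken from \cite{vezz-fw}. Our Propositions \ref{key}(1) and \ref{sections} are variants of Propositions 5.3 and 4.5 of that paper, with different proofs, and the case $X=\T^n$ of Proposition \ref{key}(2) is essentially its Proposition 7.5. Tubular neighborhoods in rigid geometry go back to Kiehl \cite{kiehl}. Quotients by small neighborhoods of the identity or of the diagonal occur in Heuer's study of torsors \cite{heuer}, in the analytic de Rham stack \cite{rc}, and in \cite{berk-mot}, where for instance the reduced motive of $\mathbb{G}_m$ is identified with $\mathbb{G}_m/(1+\mcO_{<1})$. The description of finite correspondences by Galois orbits follows Suslin and Voevodsky \cite{sv}.

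\vspace{0.3cm}

Section \ref{pre} lists the facts on perfectoid spaces and \'etale cohomology that we quote. In Section \ref{balls} we let balls act on \'etale affinoids over a torus. Section \ref{motives} introduces the categories of motives and the functor $(-)^\diamond$. The two computations sketched above occupy Sections \ref{quotients} and \ref{tubes}, and Section \ref{mainthm} assembles them. Transfers are treated in the appendix.

\section{Generalities on charts and their towers}\label{pre}

We fix a perfectoid field $K$ of residue characteristic $p$. The case $\car K=p$, in which $|p|=0$, is allowed. Rigid varieties over $K$ are viewed as adic spaces. We write $\B^n$ and $\T^n$ for the spectra of $K\langle t_1,\ldots,t_n\rangle$ and $K\langle t_1^{\pm1},\ldots,t_n^{\pm1}\rangle$, and $\widehat{\B}^n$ and $\widehat{\T}^n$ for the perfectoid spaces obtained by adjoining all $p$-power roots of the coordinates.

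\begin{dfn}
A map of affinoids is \emph{standard \'etale} if it is a composite of rational embeddings and finite \'etale maps. For an affinoid $S$, rigid or perfectoid, $S_{\et}$ is the site of standard \'etale maps to $S$, with jointly surjective families as coverings. It defines the usual \'etale topos of $S$.

A \emph{chart} is an affinoid rigid variety $X$ with a standard \'etale map $e\colon X\ra\T^n$. We let $X_h$ be the chart obtained by pulling $e$ back along the $p^h$-th power map of $\T^n$. We put $\widehat X=X\times_{\T^n}\widehat{\T}^n$ and denote the projections by $\rho_h\colon\widehat X\ra X_h$.
\end{dfn}

Every smooth rigid variety has an open cover by charts \cite[Corollaire 1.1.51]{ayoub-rig}. A product of charts is a chart. Replacing $X$ with $X_h$ shifts the tower and does not change the space $\widehat X$.

\begin{thm}[Scholze]\label{scholze}
Let $P=\Spa(R,R^+)$ be an affinoid perfectoid space over $K$.
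\begin{enumerate}
\item {\upshape(\cite[Lemmas 3.2, 3.4, 6.2]{scholze})} The map $\widehat{\B}^1(P)\ra\B^1(P)$ is the multiplicative map $\sharp\colon R^{\flat+}\ra R^+$. The group $|K^\times|=|K^{\flat\times}|$ is $p$-divisible. If $\pi^\flat\in K^\flat$ and $\pi=(\pi^\flat)^\sharp$ satisfy $|p|<|\pi|<1$, then $\sharp$ induces a ring isomorphism $R^{\flat+}/\pi^\flat\cong R^+/\pi$.
\item {\upshape(\cite[Theorems 6.3, 7.9]{scholze})} The pullback of a standard \'etale map $U\ra Y$ along a map $P\ra Y$ exists, and is an affinoid perfectoid space, standard \'etale over $P$.
\item {\upshape(\cite[Lemma 7.5, Proposition 7.16, Theorem 7.17]{scholze}, \cite[Lemma 4.5]{scholze-ph})} For a chart $X$, the maps $\rho_h$ are surjective, $\varinjlim_h\mcO(X_h)$ is dense in $\mcO(\widehat X)$, and pullback is an equivalence of categories $\varinjlim_h(X_h)_{\et}\cong\widehat X_{\et}$ which matches the coverings.
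\item {\upshape(\cite[Propositions 5.20, 6.17, Theorem 7.12]{scholze})} Tilting is an equivalence between perfectoid spaces over $K$ and over $K^\flat$. It preserves the \'etale topology, the balls $\widehat{\B}^n$ and the groups $\widehat{\T}^n$.
\end{enumerate}
\end{thm}

We also need two classical facts on \'etale cohomology.

\begin{thm}\label{coh}
Let $X\ra\T^n$ be a chart.
\begin{enumerate}
\item For every sheaf $\mcF$ of $\Q$-vector spaces on $X_{\et}$ and every $i>n$, one has $H^i(X,\mcF)=0$.
\item Let $\mcF_h$ be abelian sheaves on $(X_h)_{\et}$, with maps from the pullback of $\mcF_h$ to $\mcF_{h+1}$, and let $\mcF=\varinjlim_h\rho_h^{-1}\mcF_h$. Then $\varinjlim_hH^i(X_h,\mcF_h)\cong H^i(\widehat X,\mcF)$. Every abelian sheaf $\mcF$ on $\widehat X_{\et}$ arises in this way, with $\mcF_h=\rho_{h*}\mcF$.
\end{enumerate}
\end{thm}

The first is the bound on Nisnevich cohomology \cite[Corollaire 1.2.21]{ayoub-rig}, combined with the agreement of \'etale and Nisnevich cohomology for rational coefficients; see also \cite[Section 2.4]{agv}. The second holds for any filtered limit of coherent topoi \cite[Expos\'e VI, 8.5 and 8.7]{sga4}, and applies here by Theorem \ref{scholze}(3).

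\section{Actions of balls}\label{balls}

By a \emph{radius} we mean an element $r<1$ of $|K^\times|$. We let $G(r)$ be the rational subgroup $\{|t-1|\leq r\}$ of $\T^1$. It is a chart, and it is isomorphic to $\B^1$ as a variety.

\begin{lemma}\label{ball}
Let $r>|p|$ be a radius.
\begin{enumerate}
\item The inverse image of $G(r)$ under the $p^h$-th power map of $\T^1$ is $G(r^{1/p^h})$.
\item The inverse image of $G(r)$ in $\widehat{\T}^1$ is isomorphic to $\widehat{\B}^1$.
\item For every affinoid perfectoid $P$, the map $\widehat{\T}^1(P)\ra\T^1(P)/G(r)(P)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The congruence $t^{p^h}-1\equiv(t-1)^{p^h}$ modulo $p$ gives (1). Choose $\pi=(\pi^\flat)^\sharp$ with $|\pi|=r$ and write $P=\Spa(R,R^+)$. By Theorem \ref{scholze}(1), the map in (3) is
\[
(R^{\flat+})^\times\ra(R^{\flat+}/\pi^\flat)^\times\cong(R^+/\pi)^\times.
\]
It is surjective because $\pi^\flat$ is topologically nilpotent. Its kernel is $1+\pi^\flat R^{\flat+}\cong\widehat{\B}^1(P)$.
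\end{proof}

The next statement is the only place where we solve an analytic equation.

\begin{prop}\label{action}
Let $S$ be a smooth affinoid rigid variety and let $e\colon U\ra S\times\T^m$ be standard \'etale. If the radius $r$ is small enough, the translation action of $G(r)^m$ on $S\times\T^m$ lifts to an action on $U$.
\end{prop}

\begin{proof}
By the Jacobian criterion (\cite[Proposition 1.7.1]{huber}, \cite[Lemme 1.1.52]{ayoub-rig}) we can write
\[
\mcO(U)=\mcO(S)\langle t_1^{\pm1},\ldots,t_m^{\pm1},y_1,\ldots,y_k\rangle/(F_1,\ldots,F_k)
\]
with the matrix $D=(\partial F_i/\partial y_j)$ invertible over $\mcO(U)$. We scale the $F_i$ so that their coefficients lie in $\mcO(S)^\circ$. We use supremum norms, which are complete on reduced affinoid algebras. Let $c\geq1$ bound the entries of $D^{-1}$, let $r<c^{-2}$, and put $G=G(r)^m$, with coordinates $g$. For $\delta,\delta'\in\mcO(G\times U)^k$ of norm at most $cr$ we have
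\[
|F(gt,y)|\leq r,\qquad|F(gt,y+\delta)-F(gt,y+\delta')-D(\delta-\delta')|\leq cr\,|\delta-\delta'|.
\]
So $\delta\mapsto\delta-D^{-1}F(gt,y+\delta)$ is a contraction of the ball $|\delta|\leq cr$, of ratio at most $c^2r$. Its fixed point $\delta$ is the limit of the iterates of $0$, and hence vanishes at $g=1$. The formula $(t,y)\mapsto(gt,y+\delta)$ therefore defines a map $\mu\colon G\times U\ra U$ which lifts the translation and satisfies $\mu(1,u)=u$.

The two maps $\mu(gg',u)$ and $\mu(g,\mu(g',u))$ on $G\times G\times U$ have the same composite with $e$. Since $e$ is \'etale and separated, they agree on an open and closed subspace. This subspace contains $\{1\}\times\{1\}\times U$, which meets every connected component. Hence $\mu$ is an action.
\end{proof}

Such an action is free on points with values in any adic space, because it lifts a free action.

\begin{lemma}\label{tube}
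Suppose that $G=G(r)^m$ acts on $U$ as above, and let $s$ be a section of $U\ra S$. The map $G\times S\ra U$, $(g,x)\mapsto g\cdot s(x)$ is an isomorphism onto a rational subset of $U$, which we call the \emph{tube} around $s$.
\end{lemma}

\begin{proof}
Its composite with $e$ is an isomorphism onto the rational subset $W$ of $S\times\T^m$ defined by $|t_i/s^*t_i-1|\leq r$ for all $i$. It can thus be viewed as a section of the separated \'etale map $e^{-1}(W)\ra W$. So it is an open and closed immersion into the rational subset $e^{-1}(W)$.
\end{proof}

\begin{dfn}
A chart $X\ra\T^n$ is \emph{wide} if the translation action of $G(r)^n$ lifts to $X$ for some radius $r>|p|$.
\end{dfn}

\begin{cor}\label{wide}
For every chart $X$ there is an $h$ such that $X_h$ is wide and $X_h\ra X$ is an \'etale covering.
\end{cor}

\begin{proof}
By Proposition \ref{action}, some $G(\varepsilon)^n$ acts on $X$. If $\car K=p$ we take $h=0$. If $\car K=0$, every $X_h\ra X$ is a finite \'etale covering. Fix a radius $r>|p|$. For $s\leq r$, the $p$-th power map sends $G(s)$ into $G(rs)$, by the binomial formula. So for large $h$ the $p^h$-th power map sends $G(r)$ into $G(\varepsilon)$, and $G(r)^n$ acts on $X_h\subset X\times\T^n$ by $g\cdot(x,t)=(g^{p^h}x,gt)$.
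\end{proof}

\section{Categories of motives and perfectoidification}\label{motives}

We now fix a $\Q$-algebra $\Lambda$ and drop it from the names of categories. We work with $\infty$-categories \cite{lurie}, so that colimits of complexes are homotopy colimits, and ``monoidal'' means symmetric monoidal. The triangulated statements follow by passing to homotopy categories.

Let $\mcR$ be the full subcategory of rigid varieties which admit the structure of a chart. Let $\mcP$ be the full subcategory of perfectoid spaces isomorphic to $\widehat X$ for some chart $X$. Both have finite products. The first is a basis of the big \'etale site of smooth rigid varieties. By Theorem \ref{scholze}(3), the second is a basis of the big \'etale site of \emph{smooth} perfectoid spaces, meaning those which are locally \'etale over some $\widehat{\T}^n$. Passing to a basis does not change the category of sheaves, so the definition below agrees with those of \cite{ayoub-rig} and \cite{vezz-fw}. We write $\catD(\mcR)$ and $\catD(\mcP)$ for the derived categories of presheaves of $\Lambda$-modules, and $\Lambda(S)$ for the free presheaf of modules on a presheaf of sets $S$.

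\begin{dfn}
The category $\RigDA^{\eff}_{\et}(K)$ is the quotient of $\catD(\mcR)$ by the localizing subcategory generated by the \'etale-locally acyclic complexes and by the cones of the maps $\Lambda(X\times\B^1)\ra\Lambda(X)$. A complex $M$ is \emph{$\B^1$-invariant} if $M(X)\ra M(X\times\B^1)$ is a quasi-isomorphism for all $X$ in $\mcR$. It is \emph{local} if moreover the maps $H^iM(X)\ra\HH^i(X_{\et},M)$ are bijective. With $\mcP$ and $\widehat{\B}^1$ in place of $\mcR$ and $\B^1$, we obtain $\PerfDA^{\eff}_{\et}(K)$ and the local objects of $\catD(\mcP)$.
\end{dfn}

These quotients are monoidal Bousfield localizations, with $\Lambda(S)\otimes\Lambda(S')=\Lambda(S\times S')$. Every motive is represented by a local complex $M$, and for such a complex $\Hom(\Lambda(X),M[i])=H^iM(X)$.

\begin{cons}
For $Y$ in $\mcR$, let $Y^\diamond$ be the presheaf $P\mapsto\Hom(P,Y)$ on $\mcP$. As $Y\mapsto Y^\diamond$ preserves finite products, it extends to a monoidal, colimit-preserving functor $(-)^\diamond\colon\catD(\mcR)\ra\catD(\mcP)$ with $\Lambda(Y)^\diamond=\Lambda(Y^\diamond)$. It is given by the usual formula for a left Kan extension:
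\begin{equation}\label{kan}
M^\diamond(P)=\colim_{P\ra Y,\ Y\in\mcR}M(Y).
\end{equation}
\end{cons}

\begin{prop}\label{descends}
The functor $(-)^\diamond$ induces a monoidal, colimit-preserving functor from $\RigDA^{\eff}_{\et}(K)$ to $\PerfDA^{\eff}_{\et}(K)$.
\end{prop}

\begin{proof}
The locally acyclic complexes are generated by the cones of the maps $\Lambda(U_\bullet)\ra\Lambda(Y)$, where $U_\bullet$ is a hypercovering in $Y_{\et}$ (see \cite{dhi}). By Theorem \ref{scholze}(2), the pullback of $U_\bullet^\diamond\ra Y^\diamond$ along any map $P\ra Y^\diamond$ is a hypercovering in $P_{\et}$. Hence $\Lambda(U_\bullet^\diamond)\ra\Lambda(Y^\diamond)$ is an \'etale-local equivalence.

The map $\widehat{\B}^1\times(\B^1)^\diamond\ra(\B^1)^\diamond$, $(s,x)\mapsto s^\sharp x$ is a homotopy from $0$ to the identity. So $\Lambda(\B^1)^\diamond\ra\Lambda$ is invertible in $\PerfDA^{\eff}_{\et}(K)$, and so is its tensor product with any $\Lambda(X)^\diamond$.
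\end{proof}

\section{Motivic interpretation of quotients by balls}\label{quotients}

In this section all quotients are taken in presheaves of sets. We call a presheaf of groups $G$ on $\mcR$ or on $\mcP$ \emph{contractible} if $\Lambda(G)\ra\Lambda$ is an isomorphism of motives.

\begin{lemma}\label{bar}
If a contractible presheaf of groups $G$ acts freely on a presheaf $S$, then $\Lambda(S)\ra\Lambda(S/G)$ is an isomorphism of motives.
\end{lemma}

\begin{proof}
Consider the bar construction $[k]\mapsto G^k\times S$. Each degeneracy $\Lambda(S)\ra\Lambda(G^k\times S)$ is an isomorphism of motives. So the simplicial motive $\Lambda(G^\bullet\times S)$ is constant, and its colimit is $\Lambda(S)$. Since the action is free, the complex $\Lambda(G^\bullet\times S)$ is also a resolution of $\Lambda(S/G)$.
\end{proof}

\begin{prop}\label{key}
Let $e\colon X\ra\T^n$ be a wide chart.
\begin{enumerate}
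\item The maps $\Lambda(X_h)\ra\Lambda(X)$ are invertible in $\RigDA^{\eff}_{\et}(K)$.
\item The map $\Lambda(\widehat X)\ra\Lambda(X)^\diamond$ is invertible in $\PerfDA^{\eff}_{\et}(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G=G(r)^n$ act on $X$, with $r>|p|$. We treat both claims at once. For (1) we work on $\mcR$, and $\phi\colon H\ra\T^n$ is the $p$-th power map of $H=\T^n$. For (2) we work on $\mcP$, omit the symbol $\diamond$, and let $\phi\colon H\ra\T^n$ be the projection from $H=\widehat{\T}^n$. The presheaf $X'=X\times_{\T^n}H$ is $X_1$ in the first case and $\widehat X$ in the second. The group $G'=\phi^{-1}(G)$ acts freely on it, by $g\cdot(x,s)=(\phi(g)x,gs)$. Both $G$ and $G'$ are contractible, by Lemma \ref{ball} and Proposition \ref{descends}. By Lemma \ref{bar}, the map $\Lambda(X')\ra\Lambda(X)$ is then invertible as soon as
\[
q\colon X'/G'\ra X/G
\]
becomes an isomorphism after sheafification.

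The map $q$ is injective. Indeed, let $(x,s)$ and $(gx,s')$ be sections of $X'$, with $g$ in $G$. Then $\phi(s'/s)=g$, so $s'/s$ lies in $G'$ and carries the first section to the second.

The class of a section $x$ of $X$ is in the image of $q$ whenever $e(x)=g\phi(s)$ with $g$ in $G$ and $s$ in $H$, since it then comes from $(g^{-1}x,s)$. In case (2), such $g$ and $s$ always exist, by Lemma \ref{ball}(3). This proves (2).

In case (1), let $x\in X(Y)$ and $e(x)=(t_1,\ldots,t_n)$. Choose $\pi\in K$ with $|\pi|=r$, and let $Y'\ra Y$ be the finite free covering defined by the equations $s_i^p-\pi s_i=t_i$. On $Y'$ we have $|s_i|=1$. The derivatives $ps_i^{p-1}-\pi$ are invertible because $|p|<|\pi|$, so the covering is \'etale. Moreover $t_i/s_i^p=1-\pi s_i^{1-p}$ lies in $G(r)(Y')$. Hence $q$ is locally surjective, and $\Lambda(X_1)\cong\Lambda(X)$. The action of $G'=G(r^{1/p})^n$ shows that $X_1$ is again wide, so (1) follows by induction on $h$.
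\end{proof}

\begin{rmk}\label{frob}
If $\car K=p$, every chart is wide and $X_1\ra X$ is a relative Frobenius map. By \'etale descent, the relative Frobenius of every smooth variety is therefore invertible in $\RigDA^{\eff}_{\et}(K)$. So the localization at Frobenius maps used in \cite{vezz-DADM,vezz-fw} does not change this category.
\end{rmk}

\section{Sections of the perfectoidification}\label{tubes}

Our next goal is to compute the colimit \eqref{kan}. We fix a chart $X\ra\T^n$ and put $P=\widehat X$. Given a map $P\ra Y$ with $Y$ in $\mcR$, let $J_Y$ be the set of pairs $(h,U)$, where $U$ is a rational subset of $X_h\times Y$ containing the image of $P$. We write $(h,U)\leq(k,V)$ if $h\leq k$ and $V$ maps into $U$. This makes $J_Y$ a directed set.

\begin{lemma}\label{cofinal}
The pairs $(k,V)$ such that $V$ is isomorphic over $X_k$ to some $X_k\times\B^m$ are cofinal in $J_Y$.
\end{lemma}

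\begin{proof}
Let $(h,U)$ be in $J_Y$ and let $u\colon P\ra U$ be the given map. A chart $Y\ra\T^m$ makes $U$ standard \'etale over $X_h\times\T^m$. By Proposition \ref{action}, some $G=G(r)^m$ acts on $U$ over $X_h$. Let $\tau\in\T^m(P)$ be the image of $u$.

We use the three assertions of Theorem \ref{scholze}(3). By density, there are $k\geq h$ and $t\in\mcO(X_k)^m$ such that $g=t/\tau$ lies in $G(P)$. Since $\rho_k$ is surjective, we have $|t_i|=1$ on $X_k$, so that $t\in\T^m(X_k)$. The point $g\cdot u\in U(P)$ is then a section over $P$ of the standard \'etale map
\[
X_k\times_{X_h\times\T^m}U\ra X_k,
\]
where $X_k$ maps to $\T^m$ by $t$. After enlarging $k$, this section is defined over $X_k$. It gives a section $s$ of $X_k\times_{X_h}U\ra X_k$ with $s\circ\rho_k=(\rho_k,g\cdot u)$.

Let $V\subset X_k\times_{X_h}U$ be the tube around $s$ (Lemma \ref{tube}). It is a rational subset of $X_k\times Y$, isomorphic to $X_k\times\B^m$. It contains the image of $P$, because $(\rho_k,u)=g^{-1}\cdot(s\circ\rho_k)$.
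\end{proof}

\begin{prop}\label{sections}
If $M\in\catD(\mcR)$ is $\B^1$-invariant, the canonical map
\[
c\colon\varinjlim_hM(X_h)\ra M^\diamond(\widehat X)
\]
is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $I$ be the category of maps $P\ra Y$ with $Y$ in $\mcR$, so that $M^\diamond(P)=\colim_{I^{\op}}M$. Taking inverse images makes $Y\mapsto J_Y$ a functor on $I^{\op}$. Let $J\ra I^{\op}$ be the associated cocartesian fibration. Its objects are the triples $(Y,h,U)$, and a colimit over $J$ can be computed first over each $J_Y$ and then over $I^{\op}$. Each of the spaces $Y$, $U$ and $X_h$ receives a map from $P$, and so defines a functor $J\ra I^{\op}$. The projections $Y\leftarrow U\ra X_h$ are natural, and give a commutative diagram
\[
\xymatrix{
\colim_JM(Y)\ar[r]^-{\alpha}\ar[dr]&\colim_JM(U)\ar[d]^{\gamma}&\colim_JM(X_h)\ar[l]_-{\beta}\ar[dl]\\
&M^\diamond(P).
}
\]
The left diagonal map is invertible, because each $J_Y$ is directed. We use it as an identification, so that $\gamma\alpha=\id$. The right-hand term is $\varinjlim_hM(X_h)$, because each $J_Y\ra\N$ is cofinal and $I$ has the final object $\Spa K$. Thus $\gamma\beta=c$. By Lemma \ref{cofinal} and $\B^1$-invariance, $\beta$ is invertible, already before taking the colimit over $I^{\op}$. We get $c\beta^{-1}\alpha=\id$, so $c$ is surjective on cohomology.

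For injectivity, we check that $\alpha c=\beta$ on cohomology. Let $\xi\in H^iM(X_h)$. Take $Y=X_h$, and choose $(k,V)\in J_Y$ as in Lemma \ref{cofinal} with $k\geq h$. There are two projections $a\colon V\ra Y=X_h$ and $b\colon V\ra X_k\ra X_h$. The classes $\alpha c(\xi)$ and $\beta(\xi)$ are represented by $a^*\xi$ and $b^*\xi$ at the object $(Y,k,V)$ of $J$. Since $\rho_k$ is surjective, the graph of $X_k\ra X_h$ lies in $V$. It is a section $\sigma$ of $V\ra X_k$ with $a\sigma=b\sigma$. By $\B^1$-invariance $\sigma^*$ is bijective on $H^iM$, whence $a^*\xi=b^*\xi$.
\end{proof}

\begin{cor}\label{local}
If $M\in\catD(\mcR)$ is local, then so is $M^\diamond\in\catD(\mcP)$.
\end{cor}

\begin{proof}
Let $r>|p|$ be a radius. By Lemma \ref{ball}, the tower of the chart $X\times G(r)$ has terms $X_h\times\B^1$ and limit $\widehat X\times\widehat{\B}^1$. Applying Proposition \ref{sections} to $X$ and to $X\times G(r)$, we see that $M^\diamond$ is $\widehat{\B}^1$-invariant.

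Every object of $\widehat X_{\et}$ is $\widehat U$ for a chart $U$ which is standard \'etale over some $X_k$. By Proposition \ref{sections}, the restriction of $M^\diamond$ to $\widehat X_{\et}$ is thus $\widehat U\mapsto\varinjlim_hM(U_h)$. Its cohomology sheaves are therefore $\mathcal{H}^j=\varinjlim_h\rho_h^{-1}\mathcal{H}^j_h$, where $\mathcal{H}^j_h$ denotes the $j$-th cohomology sheaf of $M$ on $(X_h)_{\et}$. By Theorem \ref{coh}, all objects of the sites $(X_h)_{\et}$ and $\widehat X_{\et}$ have cohomological dimension at most $n$ for sheaves of $\Q$-vector spaces. So the spectral sequences
\[
H^i(X_h,\mathcal{H}^j_h)\Rightarrow\HH^{i+j}((X_h)_{\et},M),\qquad H^i(\widehat X,\mathcal{H}^j)\Rightarrow\HH^{i+j}(\widehat X_{\et},M^\diamond)
\]
are concentrated in the columns $0\leq i\leq n$, and they converge even though $M$ may be unbounded. By Theorem \ref{coh}(2), the second is the colimit of the first. As $M$ is local, we obtain
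\[
\HH^i(\widehat X_{\et},M^\diamond)\cong\varinjlim_h\HH^i((X_h)_{\et},M)\cong\varinjlim_hH^iM(X_h)\cong H^iM^\diamond(\widehat X).\qedhere
\]
\end{proof}

\section{The main theorem}\label{mainthm}

We can now combine the two computations. Recall that $K$ is any perfectoid field and that $\Lambda$ is any $\Q$-algebra.

\begin{thm}\label{mainperf}
The functor $(-)^\diamond\colon\RigDA^{\eff}_{\et}(K)\ra\PerfDA^{\eff}_{\et}(K)$ is a monoidal equivalence.
\end{thm}

\begin{proof}
Let $X$ be a wide chart and let $M$ be a local complex. Consider the maps
\[
\Hom(\Lambda(X),M[i])\ra\Hom(\Lambda(X)^\diamond,M^\diamond[i])\ra\Hom(\Lambda(\widehat X),M^\diamond[i])
\]
between groups of morphisms of motives. The second is bijective by Proposition \ref{key}(2). By Corollary \ref{local} and Proposition \ref{sections}, the composite is the canonical map $H^iM(X)\ra\varinjlim_hH^iM(X_h)$, which is bijective by Proposition \ref{key}(1). So the first map is bijective.

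By Corollary \ref{wide}, a complex which is acyclic on all wide charts is \'etale-locally acyclic. The motives of wide charts thus generate $\RigDA^{\eff}_{\et}(K)$ under shifts and colimits. Since $(-)^\diamond$ preserves colimits, it is fully faithful. Its essential image is then closed under shifts and colimits. It contains every generator $\Lambda(\widehat X)$, by Corollary \ref{wide} and Proposition \ref{key}(2), so it is the whole of $\PerfDA^{\eff}_{\et}(K)$.
\end{proof}

\begin{thm}\label{main}
There are equivalences of monoidal triangulated categories
\[
\RigDM^{\eff}_{\et}(K^\flat)\cong\PerfDA^{\eff}_{\et}(K^\flat)\cong\PerfDA^{\eff}_{\et}(K)\cong\RigDM^{\eff}_{\et}(K).
\]
\end{thm}

\begin{proof}
By Theorem \ref{scholze}(4), tilting identifies the \'etale sites of smooth perfectoid spaces over the two fields, together with their products and the object $\widehat{\B}^1$. This gives the middle equivalence. The outer ones are Theorems \ref{mainperf} and \ref{transfers}, applied to $K^\flat$ and to $K$.
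\end{proof}

\begin{rmk}
These are the equivalences of \cite[Theorems 7.10, 7.11]{vezz-fw}. The functor $\RR j_*\LL\iota^*$ used there is a left Kan extension to semi-perfectoid spaces followed by a restriction to perfectoid ones, so it is given by \eqref{kan}. In characteristic $p$, the presheaf $X^\diamond$ is represented by the completed perfection of $X$, so $(-)^\diamond$ is the functor $\LL\mathrm{Perf}^*$ of that paper.
\end{rmk}

Let $T$ and $\widehat T$ be the cokernels of the unit sections $\Lambda\ra\Lambda(\T^1)$ and $\Lambda\ra\Lambda(\widehat{\T}^1)$. The stable categories $\RigDA_{\et}(K)$, $\RigDM_{\et}(K)$ and $\PerfDA_{\et}(K)$ are obtained from the effective ones by inverting $T$, $\LL a_{\tr}T$ and $\widehat T$ for the tensor product, among presentable monoidal $\infty$-categories. For the agreement with the definition by spectra, see \cite[Section 2]{robalo} and \cite[Section 2.5]{ayoub-rig}.

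\begin{thm}\label{mainstable}
There are equivalences of monoidal triangulated categories
\[
\RigDM_{\et}(K^\flat)\cong\PerfDA_{\et}(K^\flat)\cong\PerfDA_{\et}(K)\cong\RigDM_{\et}(K)
\]
which extend those of Theorem \ref{main} along the infinite suspension functors.
\end{thm}

\begin{proof}
The chart $\T^1$ is wide, and $\widehat{\T}^1\ra(\T^1)^\diamond$ preserves the unit. So $\widehat T\cong T^\diamond$ by Proposition \ref{key}(2). Tilting preserves $\widehat T$. The equivalences of Theorem \ref{main} come from monoidal equivalences of $\infty$-categories, and we have just seen that they match the objects to be inverted. The universal property of inversion concludes the proof.
\end{proof}

\appendix

\section{Motives with and without transfers}

We prove here the comparison theorem used in Theorem \ref{main}. It is due to Vezzani \cite{vezz-DADM}, who inverts Frobenius maps in characteristic $p$ (see Remark \ref{frob}). The proof below is different, and is one more application of Proposition \ref{action}.

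We first recall the definitions of \cite[Sections 2.2 and 2.5]{ayoub-rig}. A smooth variety $W$ represents a presheaf with transfers $\Lambda_{\tr}(W)$. If $W$ and $Y$ are smooth affinoids and $Y$ is connected, then $\Lambda_{\tr}(W)(Y)$ is the free $\Lambda$-module on the \emph{elementary correspondences}: the integral closed subvarieties of $Y\times W$ which are finite and surjective over $Y$. Maps $W\ra W'$ act by push-forward of cycles, and \'etale maps $Y'\ra Y$ by inverse image. The category $\RigDM^{\eff}_{\et}(K)$ is the quotient of the derived category of presheaves with transfers by the localizing subcategory generated by the \'etale-locally acyclic complexes and the cones of the maps $\Lambda_{\tr}(W\times\B^1)\ra\Lambda_{\tr}(W)$. The functor $o_{\tr}$ which forgets transfers has a monoidal left adjoint $\LL a_{\tr}$, which sends $\Lambda(W)$ to $\Lambda_{\tr}(W)$ and descends to motives \cite[Proposition 2.5.19]{ayoub-rig}.

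\begin{thm}\label{transfers}
The functor $\LL a_{\tr}\colon\RigDA^{\eff}_{\et}(K)\ra\RigDM^{\eff}_{\et}(K)$ is a monoidal equivalence.
\end{thm}

\begin{proof}
{\it Step 1: Reduction to the bar construction.} The functor $o_{\tr}$ preserves colimits and locally acyclic complexes. It sends $\Lambda_{\tr}(W\times\B^1)\ra\Lambda_{\tr}(W)$ to a $\B^1$-homotopy equivalence, the homotopy being given by multiplication on $\B^1$. So it descends to a colimit-preserving right adjoint of $\LL a_{\tr}$ on motives. The image of $\LL a_{\tr}$ contains the generators $\Lambda_{\tr}(W)$. It is therefore enough to show that the unit $\Lambda(X)\ra\Lambda_{\tr}(X)$ is invertible in $\RigDA^{\eff}_{\et}(K)$ for every chart $e\colon X\ra\T^n$.

Let $G=G(r)^n$ act on $X$, and consider the map of bar complexes
\[
\theta\colon\Lambda(G^\bullet\times X)\ra\Lambda_{\tr}(G^\bullet\times X).
\]
As in Lemma \ref{bar}, both simplicial motives are constant, so $\theta$ is isomorphic to the unit as a map of motives. We shall prove that $\theta$ is an \'etale-local quasi-isomorphism.

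{\it Step 2: Higher homology vanishes, and $H_0(\theta)$ is injective.} Let $Y=\Spa A$ be a connected object of $\mcR$. Let $\bar A$ be the integral closure of $A$ in an algebraic closure of its fraction field, and let $\Gamma=\Aut(\bar A/A)$. For a smooth affinoid $W$, put $W(\bar A)=\varinjlim W(\Spa A')$, where $A'$ runs over the finite $A$-subalgebras of $\bar A$. The image in $Y\times W$ of a point $w\in W(\bar A)$ is an elementary correspondence $Z_w$. Conversely, the $A$-embeddings into $\bar A$ of the ring of an elementary correspondence form a single $\Gamma$-orbit. Hence $w\mapsto[Z_w]/\deg(Z_w/Y)$ gives an isomorphism
\[
\Lambda(W(\bar A))_\Gamma\cong\Lambda_{\tr}(W)(Y).
\]
It is natural in $W$, because degrees are multiplicative. Now $G(\bar A)$ acts freely on $X(\bar A)$, and coinvariants are exact on discrete rational representations of the profinite group $\Gamma$. So both sides of $\theta(Y)$ have homology only in degree $0$, where $\theta(Y)$ is the linearization of
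\[
X(Y)/G(Y)\ra\Gamma\backslash\bigl(X(\bar A)/G(\bar A)\bigr).
\]
This map is injective. Indeed, points $x,x'\in X(Y)$ are fixed by $\Gamma$. If $x'=gx$ with $g\in G(\Spa A')$, then $g=e(x')/e(x)$ lies in $\T^n(Y)$, and it lies in $G(Y)$ because $\Spa A'\ra Y$ is surjective.

{\it Step 3: $H_0(\theta)$ is locally surjective.} Let $Z\subset Y\times X$ be an elementary correspondence and let $y\in Y$. Choose a geometric point $\bar y\colon\Spa(C,C^+)\ra Y$ whose closed point maps to $y$, where $C$ is a completed algebraic closure of the residue field at $y$. To \emph{shrink} $Y$ will mean to replace it with a connected standard \'etale neighborhood of $\bar y$, and to replace $Z$ with its inverse image. We use two basic facts (see \cite[Sections 1.4 and 2.5]{huber}). The colimit of the rings of these neighborhoods is strictly henselian, with residue field dense in $C$. Finite maps of adic spaces are closed.

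A finite algebra over a strictly henselian ring is a product of local rings with purely inseparable residue extensions. So, after shrinking, $Z$ is a disjoint union of pieces which have exactly one point over $\bar y$. Treating each piece separately, we assume that $Z$ has a single point $(\bar y,\bar x)$ over $\bar y$.

By density, after shrinking there is a $t\in\T^n(Y)$ such that $g=t(\bar y)/e(\bar x)$ lies in $G(C,C^+)$. The point $(\bar y,g\bar x)$ makes $Y\times_{t,\T^n,e}X$ an \'etale neighborhood of $\bar y$. Shrinking again, we thus find $x\in X(Y)$ with $x(\bar y)=g\bar x$. Let $V\subset Y\times X$ be the tube around the graph of $x$. It contains $(\bar y,\bar x)$. The image of $Z\setminus V$ in $Y$ is therefore a closed subset which misses $y$. After a last shrinking, we have $Z\subset V$.

Under the isomorphism $V\cong Y\times G$, the cycle $[Z]$ becomes a finite correspondence from $Y$ to $G$. Its product with $x$ is a section of $\Lambda_{\tr}(G\times X)$ over $Y$. The action map sends this section to $[Z]$, and the projection to $X$ sends it to $\deg(Z/Y)\,[x]$. These two cycles are thus homologous, and the second comes from $\Lambda(X)(Y)$.
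\end{proof}

\end{document}
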